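# Hilbert's sixteenth problem for switched systems, and the hardness of Smale's bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the return map of a planar piecewise polynomial system with an arbitrary algebraic switching curve can be simulated by one polynomial vector field of controlled degree. Hence uniform boundedness of the number of crossing limit cycles is equivalent to the classical existential Hilbert problem, and follows from its recently announced solution. The reduction extends to hysteresis if the number of threshold crossings per period is bounded. No such bound exists for time delay, even in degree one. The same simulation shows that Smale's proposed polynomial bound on limit cycles would imply the real τ-conjecture and VP ≠ VNP.

## 1. Introduction

Novaes, Santana and Simpson [NSS] prove that hysteresis or delay creates one limit cycle near a stable monodromic tangential singularity. Behind such bifurcation results lies a global question: how many limit cycles can switching create?

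### Setting and previous results

A *limit cycle* is a periodic orbit that is an isolated fixed point of its return map. Let H(n) ∈ ℕ ∪ {∞} be the supremum of the number of limit cycles of planar polynomial fields of degree at most n.

A *piecewise polynomial system of type (n,d)* consists of a curve Σ = {h = 0}, where h ≠ 0 and deg h ≤ d, and a polynomial field X_Z of degree at most n for each component Z of ℝ² ∖ Σ. These components are called *zones*. A periodic orbit is *crossing* if, whenever it meets Σ, the incoming and outgoing fields satisfy (X_Z h)(X_{Z'} h) > 0. Orbits that miss Σ are included, and orbits that slide along Σ are not.

Let H(n,d) be the supremum of the number of crossing limit cycles. The most studied quantity is H_c(n) ≤ H(n,1), for which Σ is a line and only cycles that meet it are counted.

Whether these numbers are finite is the piecewise version of Hilbert's sixteenth problem; see [AN, N]. Carmona, Fernández-Sánchez and Novaes [CFN] proved H_c(1) ≤ 8, and Xu and Yu [XY] recently obtained H_c(1) = 3. There are also bounds for piecewise linear Liénard systems [CJLL] and for some integrable classes. Ascoli and Novaes [AN] proved a lower bound of order n²/4. To our knowledge, finiteness of H_c(n) has not been established for any n ≥ 2.

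For smooth fields, a recent preprint of OpenAI [O, Theorem 1.1] proves:

**(UB)** H(n) < ∞ for every n.

Smale's thirteenth problem [Sm] asks whether H(n) ≤ n^q for some constant q. The latest lower bounds are one of order n^{2.221}, by Liu, Qin and Sun [LQS], and a quartic one by Lundberg [L].

### Results

Throughout, c denotes an absolute constant that may change from line to line. Theorems A, B and C are unconditional; their inequalities hold in ℕ ∪ {∞}.

**Theorem A (instantaneous switching).** For all n, d ≥ 1:

1. H(n) ≤ H(n,1) ≤ H(2n+4).
2. H(n,d) ≤ (n+d)^c · H((n+d)^c).

Thus the numbers H(n,d) are all finite if and only if the numbers H(n) are. They are polynomially bounded if and only if the numbers H(n) are.

Next fix μ > 0 and polynomial fields X^L, X^R. As in [NSS], the *hysteretic system* follows X^L until x = μ and X^R until x = −μ. The *delayed system* follows X^L while x(t−μ) < 0 and X^R while x(t−μ) > 0. A hysteretic cycle is *transversal* if, whenever it meets a line x = ±μ, the fields active just before and just after are transversal to that line.

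**Theorem B (hysteresis and delay).**

1. Let n ≥ 2 and k ≥ 1. A hysteretic system of degree at most n has at most 2^{k n^c} H(k n^c) transversal limit cycles that meet the lines x = ±μ at most k times per period.
2. For every μ > 0, some hysteretic system of degree one has infinitely many transversal limit cycles, each with two switches per period.
3. For every μ > 0, some delayed system of degree one has infinitely many limit cycles, each crossing x = 0 exactly twice per period, transversally and at times more than μ apart.

The hysteretic cycles of [NSS] have k = 4. Part 1 needs no assumption on μ, on the orders of tangency, or on Lyapunov coefficients.

**Corollary.** By (UB), H(n,d) is finite for all n and d. In particular H_c(n) < ∞ for every n. The bound in Theorem B(1) is also finite.

This corollary is our only use of [O], whose proof we have not re-examined.

The last theorem shows that a polynomial bound, smooth or piecewise, would settle a central problem of complexity theory. Let L(m) be the least size of an arithmetic circuit over ℝ that computes the m×m permanent.

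**Theorem C (hardness of Smale's bound).**

1. Let f = Σ_{i≤k} Π_{j≤m} f_{ij} be nonzero, where each f_{ij} ∈ ℝ[x] has at most t monomials. Then f has at most 2H(c k m³ t) + 1 distinct real zeros.
2. There is δ > 0 such that H(L(m)^{c log m}) ≥ 2^{m^δ} for all large m.

Koiran's real τ-conjecture [K] asserts that the number of zeros in part 1 is polynomial in kmt. It therefore follows from Smale's bound.

By part 2, even a bound H(n) ≤ exp((log n)^q) for large n gives L(m) ≥ exp(m^{δ'}) for some δ' > 0 and all large m. This implies VP ≠ VNP over ℝ, and over ℂ by separating real and imaginary parts. We do not decide Smale's problem itself.

### Method and credit

We assign a *cost* to maps of the line. Cost is subadditive under composition, and a map of cost w has at most H(4w+9) isolated fixed points (§2). The key step is that following a polynomial field *until it hits an algebraic curve* has bounded cost (§3).

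Several ideas have precedents.

- Gluing at separated scales is in the spirit of Itenberg and Shustin [IS].
- Bending orbits along a curve resembles Reeb's turbulization of foliations.
- Compositions of power maps were realized by polynomial fields in [LQS], with a better degree bound for that special class.
- Computing with commutators goes back to Barrington and to Ben-Or and Cleve [BC].
- The passage from real zeros to the permanent follows Koiran and Tavenas [K, T].
- The examples in Theorem B use the spiral mechanism of hysteretic chaos generators [Sa].

## 2. The cost of a map

A *block of degree D* is an equation

dy/dt = R(t,y) = A(t,y)/B(t,y), 0 ≤ t ≤ 1,

where A and B are real polynomials of degree at most D in each variable and B > 0 on [0,1]×ℝ. Its *transition map* y(0) ↦ y(1) is analytic with positive derivative, and its domain is an open interval.

A *chain* is a composition of such transition maps and of reflections y ↦ −y. If its blocks have degrees D_i, its *weight* is Σ(D_i+2).

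**Definition.** Let U ⊂ ℝ be open. A continuous map f: U → ℝ has *cost at most w* if, on each compact K ⊂ U, it is a uniform limit of chains of weight at most w defined on K.

We use four elementary facts.

**(F1)** cost(g∘f) ≤ cost(f) + cost(g). To see this, approximate g on a compact neighbourhood of f(K).

**(F2)** If on each compact set f is a uniform limit of maps of cost at most w, then cost(f) ≤ w.

**(F3)** Invertible affine maps have cost at most 3, because the increasing ones are time-one maps of affine fields. A Möbius map on either side of its pole has cost at most c, because the time-one map of y' = −y² is y/(1+y) on y > −1.

**(F4)** Let A and B be polynomials of degree at most D. Consider the map y(a) ↦ y(b) defined by the solutions of dy/dx = A/B along which B ≠ 0. Its cost is at most 2D+2. Indeed, rescale x, replace A/B by AB/(B²+η), and let η ↓ 0.

We also use Gronwall's inequality in the following form, for equations that are piecewise continuous in t.

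**(G)** Suppose the solutions of y' = F(t,y) starting in K stay in |y| ≤ M−1. Suppose that

∫ sup_{|y|≤M} |F_y| dt ≤ Γ and ∫ sup_{|y|≤M} |F̃ − F| dt ≤ η < e^{−Γ}.

Then the solutions of y' = F̃ with the same initial values exist on the same time interval and differ from those of y' = F by at most ηe^Γ.

**Lemma 1.** On each compact subset of its domain, a reflection-free chain of weight w is a uniform limit of transition maps of single blocks of degree w.

*Proof.* Let R_1, …, R_m be the blocks, in order. Put S(r) = 1/(1+e^{−r}) and t = S(r). For large ℓ let λ_i = e^{2iℓ} and

τ_i(t) = S(r − 2iℓ) = t/(t + λ_i(1−t)).

Each τ_i maps [0,1] increasingly onto itself, and τ_i' = λ_i/(t+λ_i(1−t))². Therefore

R(t,y) = Σ_i τ_i'(t) R_i(τ_i(t), y)

is a block of degree Σ(D_i+2) = w.

Let F equal the i-th summand when |r − 2iℓ| < ℓ, and zero outside these intervals. The transition map of F is the composition of the transitions of the R_i over [S(−ℓ), S(ℓ)]. As ℓ → ∞, it converges to the given chain uniformly on compact sets, with uniformly bounded solutions.

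For fixed M, the integral of sup|F_y| is bounded independently of ℓ, and the integral of sup|R−F| is O(S(−ℓ)). Now apply (G). ∎

A *bracket* for a function is a compact interval in its domain at whose endpoints the function takes strictly opposite signs. Brackets persist under small uniform perturbations. A bracket for an analytic function contains an isolated zero.

**Lemma 2.** If a continuous function F on an open subset of ℝ has N isolated zeros, then F+β has N disjoint brackets for some constant β.

*Proof.* A zero at which F changes sign gives one bracket for every small β. Of the remaining zeros, at least half are local minima or at least half are local maxima. A small β of the appropriate sign produces two disjoint brackets near each of these. ∎

**Proposition 3.** A map of cost at most w has at most H(4w+9) isolated fixed points.

*Proof.* Suppose f has N isolated fixed points. By Lemma 2, f(y)+β−y has N disjoint brackets. Let K be their union. We may replace f by a chain of weight at most w.

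Conjugation by a reflection preserves the degree of a block. So the chain is plus or minus a reflection-free chain of the same weight. With the minus sign it is decreasing, and then N ≤ 1 ≤ H(4w+9). With the plus sign, Lemma 1 lets us replace it by the transition map T of a single block R = A/B of degree w.

*Step 1: a harmless return path.* Fix y₀ ∈ K. For α > 0 put

C(y) = T(y₀) + αy,  E(y) = β + T'(y₀)(y−y₀)/α.

As α → 0, E∘T⁻¹∘C tends to y+β locally uniformly. Fix α so small that

G = E∘T⁻¹∘C∘T

is defined on K and G(y)−y has the same N brackets. Write C and E as the time-one maps of affine fields p(y) and q(y).

*Step 2: a periodic equation.* The function

κ(θ) = ε / [π(sin²θ + ε² cos²θ)]

has period π and integral 1 over a period. Its mass per period outside the √ε-neighbourhood of πℤ tends to zero with ε. Consider the π-periodic equation

dy/dθ = Φ(θ,y) := sin 2θ · R(sin²θ, y) + κ(θ−π/2) p(y) + κ(θ) q(y). (1)

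Split [√ε, π+√ε] at π/2−√ε, π/2+√ε and π−√ε. On the four resulting intervals keep only the first, second, first and third term of (1), respectively. The four transitions converge to T, C, T⁻¹ and E. The discarded terms tend to zero in the sense of (G).

Hence the period map Π of (1), starting at θ = √ε, converges to G uniformly on K. Fix a small ε. Then Π is analytic and has N isolated fixed points. Since Π is increasing, they are also isolated fixed points of Π∘Π.

*Step 3: a polynomial field.* Choose M so that y+M > 0 on these N periodic solutions. Put ρ = y+M and (u,v) = √ρ (cos θ, sin θ). The functions

Ã = ρ^w A(v²/ρ, ρ−M),  B̃ = ρ^w B(v²/ρ, ρ−M)

are polynomials in (u,v) of degree at most 4w, and

Φ = 2uvÃ/(ρB̃) + ερ p(ρ−M)/[π(u²+ε²v²)] + ερ q(ρ−M)/[π(v²+ε²u²)].

Let Δ = ρB̃(u²+ε²v²)(v²+ε²u²). This polynomial is positive off the origin and has degree at most 4w+6. The product ΔΦ is a polynomial of degree at most 4w+8. So the field

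2ρΔ·(−v,u) + ΔΦ·(u,v)

has degree at most 4w+9. Off the origin it satisfies θ̇ = 2ρΔ > 0 and dρ/dθ = Φ. It therefore has N distinct limit cycles. ∎

## 3. Stopping on an algebraic curve

Let X = (P,Q) have degree at most n. Let g be a nonzero squarefree polynomial of degree at most m such that **P ≠ 0 wherever g ≠ 0**.

Call an open interval I *regular* if the following two conditions hold.

- Over I, the set {g = 0} is a finite union of disjoint graphs of analytic functions on I, and g_y ≠ 0 on them. We call these graphs *branches*.
- On each branch, Xg vanishes identically or nowhere. In the second case the branch is *transversal*.

There is a set E of O((m+n)²) points such that every interval avoiding E is regular. It consists of:

- the zeros of the leading coefficient of g in y;
- the abscissas of the common zeros of g₁ and ∂_y g₁, where g₁ is the product of the irreducible factors of g that involve y;
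- the abscissas of the common zeros of Xg and each such factor that does not divide Xg.

The bound on |E| follows from Bézout's theorem.

Fix a regular interval I. A *cell* is a component of (I×ℝ) ∖ {g = 0}. An *elementary arc* is a compact orbit segment of X whose interior lies in a cell C and each of whose endpoints is of one of two kinds:

- a point of a transversal branch bounding C, to which we give the coordinate x;
- a point of ∂I×ℝ where g ≠ 0, to which we give the coordinate y.

The *type* of the arc records C and the side (left, right, top or bottom) on which the arc starts and on which it ends. Since P ≠ 0 in C, x is strictly monotone along the arc. The two ends cannot lie on the same branch, because X crosses a transversal branch in only one direction.

By transversality, the initial coordinates of the arcs of a given type form an open set U. The terminal coordinate is an analytic function f: U → ℝ, which we call an *elementary map*.

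**Proposition 4.** Every elementary map has cost at most c(m+n).

*Proof.* If both ends lie on vertical lines, use (F4). Otherwise we modify X so that, instead of hitting a branch, an orbit runs alongside it at a small distance that records where it would have hit.

*The modified field.* Reflecting x if necessary, assume P > 0 in C. Put σ = 1 if the arcs start on the top branch or end on the bottom one. Put σ = −1 if they start on the bottom branch or end on the top one. These cases are exclusive. Define

Λ = σ g_y/g.

Near a branch y = γ(x),

Λ = σ/(y−γ(x)) + (an analytic function). (2)

So φ = 1/Λ extends analytically across the branch, and (x,φ) are coordinates near it. Inside C we have φ < 0 near an initial branch and φ > 0 near a terminal branch. In both cases Xφ < 0 on the branch, by transversality.

Let W = (W₁,W₂) = g²(−Λ_y, Λ_x). This is a polynomial field with WΛ = 0, and W₁ = σg_y² ≠ 0 on the branches. For 0 < ε ≤ 1 set

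X_ε = X + ε (XΛ) · W₁W/(W₁²+g²).

This field is analytic where g ≠ 0. Multiplied by g²(W₁²+g²), it becomes polynomial of degree at most 6m+n. Put ξ = x − εΛ = x − ε/φ. Direct computation gives

X_ε φ = Xφ,  X_ε ξ = P − ε g²(XΛ)/(W₁²+g²). (3)

Since g²XΛ is a polynomial, X_ε ξ is bounded near compact parts of the branches, uniformly in ε.

Take a thin collar in C along a compact part of an initial or terminal branch. There Xφ is negative and bounded away from zero, and XΛ = −Xφ/φ² > 0. Consequently, along orbits of X_ε in the collar,

φ decreases at a rate bounded below, ẋ > 0, and |dξ/dφ| ≤ C₁. (4)

The collar and all these bounds are independent of ε.

*Choice of sections.* Fix a compact K ⊂ U and a compact neighbourhood K' ⊂ U of K. If the arcs start on the left line, let a be its abscissa. Otherwise choose a ∈ I smaller than all initial abscissas of arcs from K'. Choose b in the same way on the right. Take the collars long enough to contain the ends of these arcs with room to spare, and to reach x = a and x = b respectively.

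Let δ > 0 be small, and then let ε ≤ δ² be sufficiently small. The O-constants below do not depend on δ, ε or z ∈ K.

*Entrance.* If the arcs start on the left line, start the X_ε-orbit at (a,z). If they start on a branch y = γ₋(x), start it at

x = a,  y = γ₋(a) + εσ/(a−z). (5)

By (2), this point lies in the collar and has ξ = z + O(ε). By (4), ξ = z + O(δ) as long as −δ ≤ φ < 0. During that time x increases and x = ξ + ε/φ < ξ, so the orbit stays in the collar. It reaches φ = −δ at abscissa z + O(δ). That point lies on the X-arc of the given type with initial coordinate z' = z + O(δ) ∈ K'.

*Middle.* From the X-arcs with initial coordinate in K', remove the short end pieces at the branches on which |φ| < δ. What remains is a compact subset of {g ≠ 0}. Near it, X_ε → X in C¹ as ε → 0. So the X_ε-orbit follows the X-arc closely, with ẋ > 0. If the arcs end on the right line, it arrives there at height f(z) + O(δ).

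*Exit.* If the arcs end on a branch y = γ₊(x), the orbit reaches φ = δ at abscissa f(z) + O(δ). By (4), ξ = f(z) + O(δ) for as long as it then stays in the collar. As φ decreases towards zero, x = ξ + ε/φ would become unbounded. So the orbit reaches x = b, and by (2) its height y there satisfies

b − εσ/(y − γ₊(b)) = ξ + O(ε) = f(z) + O(δ). (6)

We have ẋ > 0 along the whole orbit. By (F4), its transition from x = a to x = b has cost at most 2(6m+n)+2. Compose this transition with the Möbius maps in (5) and (6), where they are needed. The result approximates f on K to within O(δ). Facts (F1)–(F3) complete the proof. ∎

## 4. Proof of Theorem A

### 4.1 A straight line

The inequality H(n) ≤ H(n,1) is clear. For the other one, let X^± = (P^±,Q^±) act on ±x > 0, and take N crossing limit cycles. Choose a short transversal to each, away from x = 0.

First rotate both fields, replacing X^± by X^± + η(−Q^±,P^±). Let ζ be the derivative with respect to η, at η = 0, of the trajectory starting on a cycle. The variational equation gives

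(X∧ζ)˙ = (div X)(X∧ζ) + |X|².

At a crossing of x = 0, X∧ζ is multiplied by the positive ratio of the outgoing and incoming first components. Hence the displacement at the cycle has nonzero η-derivative.

A cycle at which the displacement changes sign keeps one bracket for small η. Any other cycle produces two brackets for one of the two signs of η. As in Lemma 2, a small η of the majority sign gives at least N disjoint brackets in total. Fix this η and keep the notation X^±.

Now regularize:

X_ε = ψX⁺ + (1−ψ)X⁻,  ψ = ½(1 + x/√(x²+4ε)).

On compact subsets of ±x > 0, X_ε → X^± in C¹. Near each crossing point, X_ε is bounded and its first component is bounded away from zero, uniformly in ε. So orbits cross the layer |x| ≤ δ in time O(δ). It follows that the return maps converge uniformly. For small ε, the analytic field X_ε therefore has N limit cycles.

The substitution x = u − ε/u is a diffeomorphism from u > 0 onto ℝ, and it gives ψ = u²/(u²+ε). After multiplication by uⁿ(u²+ε)² > 0, the field becomes

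u̇ = u^{n+2}(u²P⁺ + εP⁻),  ẏ = uⁿ(u²+ε)(u²Q⁺ + εQ⁻),

with P^± and Q^± evaluated at (u−ε/u, y). This is a polynomial field of degree at most 2n+4. Hence N ≤ H(2n+4). ∎

### 4.2 An arbitrary algebraic curve

In this proof, "polynomially many" means at most (n+d)^c. We may assume h is squarefree. By the Milnor–Thom bound there are polynomially many zones.

Take a finite set of crossing limit cycles. They are pairwise disjoint Jordan curves. We consider only the zones that they visit, and write X_Z = (P_Z,Q_Z).

*Cutting the cycles.* Rotate the coordinates so that the following conditions hold.

- Where a cycle meets Σ, neither Σ nor either adjacent field is vertical.
- Where P_Z = 0 on a cycle in Z, we have X_Z P_Z ≠ 0.

The first condition excludes finitely many directions. The second holds for almost every direction, by Sard's theorem applied to the direction of the velocity.

Let g_Z be the squarefree part of hP_Z. Along the X_Z-arcs of the cycles, g_Z vanishes at finitely many points, which we call *events*. At each event, X_Z g_Z ≠ 0 and ∂_y g_Z ≠ 0. Every cycle has an event, for example at a maximum of x.

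Let E be the union of the exceptional sets of §3 for the pairs (X_Z,g_Z). For each Z and e ∈ E, at most n+d points of the line x = e can be events. Discard the polynomially many cycles that have an event over E. Each remaining cycle is cut into elementary arcs by its events and by the lines x = e, e ∈ E.

*Gates.* Use the components of ℝ ∖ E as regular intervals. A branch of g_Z is either contained in Σ or disjoint from it, because h divides g_Z and ∂_y g_Z ≠ 0 on the branch. So each cut point lies on an open arc of one of three kinds:

- a component of {x = e, g_Z ≠ 0} contained in Z;
- a transversal branch of g_Z contained in Z;
- a branch contained in Σ.

Call such an arc a *gate* if it contains a cut point. Gates are pairwise disjoint, and their number G is polynomially bounded.

All crossings of a given gate have the same direction. For the first two kinds this holds because P_Z ≠ 0 or X_Z g_Z ≠ 0 along the gate. A gate of the third kind is transversal to each adjacent field at one point, and hence everywhere.

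Successive crossings of an arc by an oriented Jordan curve have opposite directions. Therefore **each cycle meets each gate at most once**.

*Counting itineraries.* On each gate mark two points, with all its cut points strictly between them. A cycle crosses the gate exactly when it separates these two points. The interiors of the cycles are nested or disjoint, so they cut out at most 4G distinct subsets of the 2G marked points. Thus there are at most 4G possibilities for the set of gates that a cycle crosses.

Two cycles with the same set of gates cross them in the same cyclic order. Indeed, the gates contain disjoint crosscuts of the annulus between the two cycles on the sphere, and the crossing directions agree. Moreover, two successive gates determine the field and the type of the elementary arc between them.

So the cycles with a given set of gates are distinct isolated fixed points of one composition of at most G elementary maps. By Proposition 4, this composition has cost at most cG(n+d). By Proposition 3, the number of remaining cycles is at most

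4G · H(4cG(n+d) + 9).

Adding the discarded cycles proves Theorem A(2). ∎

## 5. Proof of Theorem B

### Part 1

At most 2H(n) limit cycles miss both threshold lines. Take finitely many of the others. Let h = x²−μ², rotate the coordinates as in §4.2, and let g_J be the squarefree part of hP^J for J ∈ {L,R}. Define events and E as before.

Periodic orbits that share an arc with the same active field coincide, by forward uniqueness. So again only polynomially many cycles have an event over E, and we discard them.

Between two successive meetings with Σ = {h = 0}, a cycle follows a single field along a simple arc. This arc is a crosscut of a half-plane or a strip, so it separates that zone. It therefore meets each gate of that field inside the zone at most once.

Let G ≤ n^c bound both the number of gates and the number of types of elementary arcs, for the two fields together. Each cycle consists of at most k(G+1) elementary arcs. There are at most (G+1)^{k(G+1)} possible sequences of types.

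The cycles with a given sequence are distinct isolated fixed points of one map, whose cost is at most c·k(G+1)n by Proposition 4. Proposition 3 gives the stated bound. ∎

### Parts 2 and 3

Rescaling space and time, assume μ = 1. For constants ω > 0 and ν, take

X^L = (1,ν),  X^R = ω(x−1−y, x−1+y).

In the coordinate ζ = x−1+iy, the second field is ζ̇ = ω(1+i)ζ. One turn multiplies ζ by λ = e^{2π}.

Put ℓ = −1 for hysteresis and ℓ = 0 for delay. The X^R-orbit through (ℓ,0) crosses x = ℓ transversally there. In backward time it stays in the disc |ζ| < 1−ℓ and passes through a point (1,y₀) with 0 < y₀ < 1.

For y near y₀, the orbit from (1,y) therefore first meets x = ℓ at a point (ℓ,Y(y)), with Y(y₀) = 0 and Y'(y₀) ≠ 0. Neither y₀ nor Y depends on ω. For every integer j ≥ 0, the orbit from (1,λ^{−j}y) reaches (1,y) after j turns inside |ζ| < 1.

Let F be the return map to the line x = 1, taken at the moments when the system switches to X^R. We have just shown that

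F(λ^{−j}y) = F(y) for y near y₀ and all j ≥ 0. (7)

For hysteresis take ν = 0. Then F = Y near y₀.

For delay take ω small. After reaching (0,Y(y)), the orbit follows X^R for one more unit of time. It stays in x < 0 and ends at a point (x_ω(y), Y_ω(y)), which is O(ω)-close to (0,Y(y)) in C¹. It then follows X^L, crosses x = 0, and switches one unit of time later, exactly on x = 1. Hence

F = Y_ω + ν(1−x_ω).

Choose ν = O(ω) so that F(y₀) = 0. Then F'(y₀) = Y'(y₀) + O(ω) ≠ 0.

In both cases y₀ is a simple zero of F. For every large j, the equation F(y) = λ^{−j}y therefore has a solution y_j near y₀. By (7), λ^{−j}y_j is a fixed point of F. Its multiplier λ^j F'(y_j) has modulus greater than one, so it is isolated. These fixed points give infinitely many limit cycles with the stated properties. ∎

## 6. Proof of Theorem C

### Computing with return maps

The maps log and exp have cost at most c. To see this, apply Proposition 4 to X = (1,y) and g = y−1. Over I = (0,∞), the arcs from x = 0 to y = 1 give y ↦ −log y on (0,1). Over I = (−∞,0), the arcs from y = 1 to x = 0 give x ↦ e^{−x} on x < 0. Affine changes of variable then cover any compact subset of the domains of log and exp.

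A *letter* is the time-one map of a field bε^a e^{ry} ∂_y, where b and r are real and a is a positive integer. It is a translation if r = 0, and otherwise it is

y ↦ −(1/r) log(e^{−ry} − rbε^a).

So for each ε a letter has cost at most c, **whatever the value of r**.

A *word* W_ε is a composition of letters. It is analytic in (ε,y) near {0}×ℝ, and its inverse is a word of the same length. The word *represents* F if, for some a ≥ 1,

W_ε(y) = y + ε^a F(y) + O(ε^{a+1})

locally uniformly in y.

For a real exponential sum F, let ℓ(F) be the least positive integer such that every function be^{ry}F is represented by a word of at most that length. Thus ℓ(be^{ry}) = 1.

**Lemma 5.** ℓ(F+G) ≤ ℓ(F)+ℓ(G) and ℓ(FG) ≤ 4(ℓ(F)+ℓ(G)).

*Proof.* Let U_ε and V_ε represent F and G at orders a and a'. Then U_{ε^{a'}}∘V_{ε^a} represents F+G. Applying this to be^{ry}F and be^{ry}G gives the first inequality.

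Put [F,G] = FG'−F'G. Taylor expansion gives

V_ε∘U_ε − U_ε∘V_ε = ε^{a+a'}[F,G] + O(ε^{a+a'+1}).

Hence (U_ε∘V_ε)⁻¹∘V_ε∘U_ε represents [F,G]. Its length is twice the sum of the two lengths. Finally,

2FG = [e^{−y}F, e^yG] + [G,F].

Apply this identity with ½be^{ry}F in place of F. ∎

**Proposition 6.** A nonzero exponential sum F has at most H(cℓ(F)) real zeros.

*Proof.* Suppose F has N zeros. By Lemma 2, F+β has N disjoint brackets for some β. Represent F+β by a word W_ε of length at most ℓ(F)+1. For small ε > 0, the analytic function W_ε(y)−y has the same brackets. So W_ε has N isolated fixed points. Its cost is at most c(ℓ(F)+1), and Proposition 3 applies. ∎

### Part 1

Multiply the m factors of each product along a balanced binary tree. Lemma 5 gives

ℓ(f(±e^y)) ≤ k · 8^{⌈log₂ m⌉} · t ≤ 8km³t.

Proposition 6 bounds the positive zeros and the negative zeros of f. The origin contributes at most one more. ∎

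### Part 2

We use two classical theorems.

- **Valiant** ([V]; see also [BCS, Chapter 21]). Suppose p(j₁,…,j_s,X) has an arithmetic formula of size S. Then the sum of p over j ∈ {0,1}^s is the permanent of a matrix of order (S+s)^{O(1)}, whose entries are constants or variables from X.
- **Valiant, Skyum, Berkowitz and Rackoff** [VSBR]. A polynomial of degree m with a circuit of size S ≥ m has a circuit of depth O(log m · log S), using two-input additions and multiplications.

Consider

Θ_s(y) = Σ_{j=0}^{2^s−1} (−1)^j 4^{−j²} e^{jy}.

Let i be an integer with 0 ≤ i < 2^s. At y = 2i log 4, the j-th term has modulus 4^{i²−(j−i)²}. Since 2Σ_{l≥1} 4^{−l²} < 1, the sum has sign (−1)^i there. So Θ_s has at least 2^s−1 real zeros.

Write j = Σ_{a<s} j_a 2^a in binary, and put X_a = (−e^y)^{2^a} and Y_{ab} = 4^{−2^{a+b}}. Then

Θ_s = Σ_{j∈{0,1}^s} Π_a (1 − j_a + j_a X_a) · Π_{a,b} (1 − j_a j_b + j_a j_b Y_{ab}).

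The summand has a formula of size O(s²). By Valiant's theorem, and padding with an identity block, there is δ₀ > 0 with the following property. For large m and s = ⌊m^{δ₀}⌋, Θ_s is the permanent of an m×m matrix whose entries have the form be^{ry}.

By the second theorem, this permanent is computed from its entries in depth D = O(log m · log L(m)). Lemma 5 and induction on the depth give

ℓ(Θ_s) ≤ 8^D ≤ L(m)^{c log m}.

Proposition 6 now yields H(L(m)^{c log m}) ≥ 2^s−1. Any δ < δ₀ gives the claim. ∎

## References

[AN] L. Ascoli, D. D. Novaes, *Growth estimate for the number of crossing limit cycles in planar piecewise polynomial vector fields*, arXiv:2601.21865.

[BC] M. Ben-Or, R. Cleve, *Computing algebraic formulas using a constant number of registers*, SIAM J. Comput. 21 (1992).

[BCS] P. Bürgisser, M. Clausen, M. A. Shokrollahi, *Algebraic Complexity Theory*, Springer, 1997.

[CFN] V. Carmona, F. Fernández-Sánchez, D. D. Novaes, *Uniform upper bound for the number of limit cycles of planar piecewise linear differential systems with two zones separated by a straight line*, Appl. Math. Lett. 137 (2023).

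[CJLL] H. Chen, J. Jin, S. Li, Y. Lu, *Bounds on the maximum number of limit cycles of piecewise linear Liénard systems II. The discontinuous case*, arXiv:2610.11916.

[IS] I. Itenberg, E. Shustin, *Singular points and limit cycles of planar polynomial vector fields*, Duke Math. J. 102 (2000).

[K] P. Koiran, *Shallow circuits with high-powered inputs*, Innovations in Computer Science, 2011.

[L] E. Lundberg, *A quartic lower bound for the Hilbert number*, arXiv:2612.01169.

[LQS] J. Liu, C. Qin, X. Sun, *A power lower bound for the Hilbert numbers of planar polynomial vector fields*, arXiv:2611.37789.

[N] D. D. Novaes, *On the Hilbert number for piecewise linear vector fields with algebraic discontinuity set*, arXiv:2201.02019.

[NSS] D. D. Novaes, P. Santana, D. J. W. Simpson, *Hopf-like bifurcations induced by hysteresis and time-delay near monodromic tangential singularities*, arXiv:2608.10581.

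[O] OpenAI, *Uniform bounds for planar polynomial limit cycles*, preprint, 24 September 2026, github.com/openai/math.

[Sa] T. Saito, *On a hysteresis chaos generator*, Proc. IEEE ISCAS, 1985.

[Sm] S. Smale, *Mathematical problems for the next century*, Math. Intelligencer 20 (1998).

[T] S. Tavenas, *Bornes inférieures et supérieures dans les circuits arithmétiques*, PhD thesis, ENS Lyon, 2014.

[V] L. G. Valiant, *Completeness classes in algebra*, Proc. 11th ACM STOC, 1979.

[VSBR] L. G. Valiant, S. Skyum, S. Berkowitz, C. Rackoff, *Fast parallel computation of polynomials using few processors*, SIAM J. Comput. 12 (1983).

[XY] Z. Xu, J. Yu, *A sharp bound of crossing limit cycle for planar piecewise linear systems with a straight switching line*, arXiv:2610.39490.
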